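\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbf P}}
\def\OO{{\mathcal O}}
\def\R{\mathbf{R}}
\def\D{\mathbf{D}}
\def\LL{\mathbb{L}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\fS{\mathfrak{S}}
\def\fG{\mathfrak{G}}
\def\lot{\,\underline{\otimes}\,}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
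\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation/Terminology}

\begin{document}

\title{Syzygies of secant varieties of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\setlength{\parskip}{.1 in}

\section{Introduction}

If $L$ is an ample line bundle on a complex abelian variety $X$, then $L^{m}$ satisfies Green's property $N_p$ for all $m\ge p+3$. This was conjectured by Lazarsfeld and proved by Pareschi \cite{pareschi}, and it says that in every dimension the bound for elliptic curves suffices. Caucci \cite{caucci} later showed that $L$ itself satisfies $N_p$ as soon as $\beta(L)<1/(p+2)$, where $\beta(L)$ is the basepoint-freeness threshold of Jiang and Pareschi \cite{jp}. In this paper we study the same problem for the secant varieties $\Sigma_k$, swept out by the linear spans of $k$ points of $X$. (Thus $\Sigma_1=X$, and $\Sigma_2$ is the variety of secant lines.) The role of $N_p$ is now played by property $N_{k+1,p}$, which asks for projective normality, for equations of degree $k+1$ if $p\ge1$, and for linear syzygies up to the $p$-th step of the resolution.

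For curves the answer is known. Ein, Niu and Park \cite{enp}, settling conjectures of Sidman and Vermeire \cite{sv}, proved that $\Sigma_k$ satisfies $N_{k+1,p}$ if the curve has genus $\gamma$ and degree at least $2\gamma+2k+p-1$. In higher dimension, after work of Ullery \cite{ullery} and Chou-Song \cite{cs} on singularities, Choi, Lacini, Park and Sheridan \cite{clps} established projective normality and $N_{k+1,p}$ for sufficiently positive embeddings, when the variety is a surface or $k$ is small. The problem is then to decide how positive the embedding has to be. Effective results for arbitrary varieties are given in \cite{clps}, \cite{cp} and \cite{lacini}; the bounds known to us involve a multiple of a very ample line bundle which grows with the dimension.

For abelian varieties we obtain the optimal bound, and it is once more that of elliptic curves. Our main result, Theorem \ref{main}, implies that \emph{for $m\ge 2k+p+1$ the variety $\Sigma_k(X,L^m)$ satisfies $N_{k+1,p}$, for every $k$ if $X$ is an abelian surface, and for $k=2$ in every dimension. In every dimension, $\Sigma_3(X,L^m)$ is projectively normal for $m\ge 7$.} For instance, the variety of secant lines to any abelian variety is projectively normal for $m\ge 5$, and its ideal is generated by cubics for $m\ge 6$. The hypothesis we actually use is $\beta(L)<1/(2k+p)$, so the result applies to primitive polarizations too. The asymptotic theorem of \cite{clps} is an input to the proof. For $\dim X\ge 3$ our statement on the syzygies of $\Sigma_3$ is conditional on its asymptotic version, and we do not treat $k\ge 4$.

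The tools from Fourier-Mukai theory are collected in \S2. The essential one is the preservation of vanishing under tensor products, due to Pareschi and Popa \cite{pp}. It controls the \emph{derived} tensor product of the ideals of any collection of diagonals in a power of $X$, in terms of the Laplacian of the corresponding graph.

The diagonals relevant to secant varieties do not meet transversally, so this derived product is far from the ideal of their union. In \S3 we bridge the gap by a d\'evissage (Proposition \ref{devissage}), in the spirit of the approximation method of Derksen and Sidman \cite{ds} for subspace arrangements. We then prove the main vanishing statement, Proposition \ref{vanishing}. It concerns graphs with arbitrarily many vertices, and it is the origin of the number $2k+p$.

In \S4 we express the syzygies of the modules $I(\Sigma_{k-1})/I(\Sigma_k)$ by means of complexes of sheaves which do not depend on $L$. These modules are also central in \cite{enp} and \cite{clps}, and the use of diagonals to compute syzygies goes back to Green \cite{green} (cf. \cite{lpp} for abelian varieties). The outcome, Theorem \ref{transfer}, is that the first $p$ syzygies already have their asymptotic shape when $\beta(L)<1/(2k+p)$.

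In \S5 we deduce the main theorem, and we show that for $p\ge 1$ its bound cannot be lowered in any dimension.

\section{Acyclic objects on abelian varieties}

\noindent
{\bf Tensor products.}
We work over $\CC$. For an abelian variety $Y$, we write $\D(Y)$ for the bounded derived category of coherent sheaves, and $\lot$ for the derived tensor product. Pull-backs of objects of $\D(Y)$ are derived.

\begin{definition}
An object $C\in \D(Y)$ is \emph{acyclic} if $H^j(Y,C\otimes\alpha)=0$ for all $j>0$ and all $\alpha\in\Pic^0(Y)$. Given $\xi\in NS(Y)_{\QQ}$, the $\QQ$-twisted object $C\langle\xi\rangle$ is \emph{acyclic} if $n_Y^*C\otimes N$ is acyclic, where $n_Y$ is multiplication by a sufficiently divisible $n$, and $N$ is a line bundle of class $n^2\xi$.
\end{definition}

For sheaves this is the condition $IT_0$, in the $\QQ$-twisted form of \cite{jp}. The choices do not matter, since $n_{Y*}\OO_Y$ is a sum of line bundles in $\Pic^0(Y)$ and $n_Y^*$ is surjective on $\Pic^0(Y)$. If $\xi$ is ample, then $\OO_Y\langle\xi\rangle$ is acyclic. The next lemma is a version for complexes of \cite{pp}, Proposition 3.1, and it is proved in the same way.

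\begin{lemma}\label{tensor}
Let $f:Y'\to Y$ be a homomorphism of abelian varieties. If $C\langle\xi\rangle$ is acyclic on $Y$ and $C'\langle\xi'\rangle$ is acyclic on $Y'$, then $(f^*C\lot C')\langle f^*\xi+\xi'\rangle$ is acyclic.
\end{lemma}
\begin{proof}
Since $f$ commutes with multiplication by $n$, we may assume that $\xi=\xi'=0$. By base change and Nakayama's lemma, the Fourier-Mukai transforms $\Phi(C)$ and $\Phi(C')$ have no cohomology sheaves in positive degree. By Mukai's inversion theorem (\cite{mukai}, Theorem 2.2), $C$ is the transform of $(-1)^*\Phi(C)[\dim Y]$. The projection formula on $Y'\times\widehat Y$ then gives
$$\R\Gamma(Y',f^*C\lot C')\cong \R\Gamma\bigl(\widehat Y,(-1)^*\Phi(C)\lot \widehat f^{\,*}\Phi(C')\bigr)[\dim Y].$$
The right hand side lies in degrees $\le 0$ by Grothendieck vanishing. The same applies with $C'\otimes\alpha$ in place of $C'$.
\end{proof}

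\noindent
{\bf The threshold, and ideals of diagonals.}
From now on $X$ is an abelian variety of dimension $g\ge1$, and $L$ is an ample line bundle on $X$, of class $\ell$. Let $\cI_0$ be the ideal sheaf of the origin. The \emph{basepoint-freeness threshold} is
$$\beta(L)=\inf\{x\in\QQ_{>0}~|~\cI_0\langle x\ell\rangle \text{ is acyclic}\}.$$
The object $\cI_0\langle x\ell\rangle$ is acyclic for every rational $x>\beta(L)$. One has $\beta(L)\le 1$ and $\beta(L^m)=\beta(L)/m$, and $L$ is very ample if $\beta(L)<1/2$ (cf. \cite{jp} \S8 and \cite{caucci}).

\begin{notation}
Let $\Lambda$ be a finite set, whose elements we call \emph{vertices}. Put $B=X^{\Lambda}$, and let $\LL$ be the exterior tensor power of $L$ on $B$. An \emph{edge} is a two-element subset $e=\{v,w\}$ of $\Lambda$. After ordering its ends, it defines a difference map $\delta_e={\rm pr}_v-{\rm pr}_w:B\to X$. This map is flat, and $\cI_e:=\delta_e^*\cI_0$ is the ideal of the diagonal $\Delta_e=\ker\delta_e$. For a set of edges $F$ we put
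$$\Delta_F=\bigcap_{e\in F}\Delta_e,\qquad \cJ_F=\bigcap_{e\in F}\cI_e,\qquad \cD_F=\underline{\bigotimes}_{\,e\in F}\,\cI_e,$$
with $\Delta_\emptyset=B$ and $\cJ_\emptyset=\cD_\emptyset=\OO_B$. Each $\Delta_F$ is an abelian subvariety isomorphic to a power of $X$. We also consider, on $\RR^\Lambda$ with its standard norm, the Laplacian form
$$Q_F(u)=\sum_{\{v,w\}\in F}(u_v-u_w)^2,$$
and its null space $W_F\subset\RR^\Lambda$.
\end{notation}

\begin{corollary}\label{laplace}
Let $F$ and $G$ be sets of edges, and let $c>0$ satisfy $Q_G(u)\le c\|u\|^2$ for all $u\in W_F$. If $\beta(L)<1/c$, then
$$H^j(B,\OO_{\Delta_F}\lot\cD_G\otimes\LL)=0 \text{ for all } j>0.$$
\end{corollary}
\begin{proof}
An integral linear form $\varphi$ on $W_F$ defines a homomorphism $\varphi:\Delta_F\to X$, and the class $\varphi^*\ell$ is quadratic in $\varphi$. Hence $\varphi^2\mapsto\varphi^*\ell$ extends to a linear map from rational quadratic forms on $W_F$ to $NS(\Delta_F)_\QQ$. Diagonalizing over $\QQ$, one sees that it takes positive definite forms to ample classes.

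Choose a rational $x$ with $\beta(L)<x<1/c$. The form $\|u\|^2-xQ_G(u)$ is positive definite on $W_F$, so the restriction $\xi$ of $c_1(\LL)-x\sum_{e\in G}\delta_e^*\ell$ to $\Delta_F$ is ample. Starting with $\OO_{\Delta_F}\langle\xi\rangle$, apply Lemma \ref{tensor} once for each $e\in G$, to the map $\delta_e|_{\Delta_F}$ and the object $\cI_0\langle x\ell\rangle$.
\end{proof}

\section{Vanishing for sheaves attached to graphs}

\noindent
{\bf D\'evissage.}
Given a collection of objects $C_i\in\D(B)$, let $\langle\!\langle C_i\rangle\!\rangle$ be the smallest class of objects which contains $0$ and the $C_i$, and is closed under extensions and under $C\mapsto C[1]$. If $H^j(C_i\otimes\LL)=0$ for all $i$ and all $j\ge j_0$, the same is true for every object of this class.

\begin{lemma}\label{origin}
Let $C\in\D(B)$ have no cohomology sheaves in positive degree. If $C$ is supported on $\Delta_F$ and is pulled back from $B/\Delta_F$, then $C\in\langle\!\langle\OO_{\Delta_F}\rangle\!\rangle$.
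\end{lemma}
\begin{proof}
The quotient map is faithfully flat. The corresponding object on $B/\Delta_F$ therefore lies in degrees $\le 0$, and its cohomology sheaves are supported at the origin. They are iterated extensions of the residue field, whose pull-back is $\OO_{\Delta_F}$.
\end{proof}

\begin{definition}\label{system}
Let $E$ and $K$ be sets of edges. An \emph{$E$-system along $\Delta_K$} consists of coherent sheaves $\cG_F$ on $B$, for $F\subset E$, which are set-theoretically supported on $\Delta_K$, and of morphisms
$$\mu_e:\cI_e\otimes\cG_{F\smallsetminus e}\longrightarrow\cG_F\qquad(e\in F),$$
subject to the following conditions.

\noindent (a) For $e\ne e'$ in $F$, the two compositions $\cI_e\otimes\cI_{e'}\otimes\cG_{F\smallsetminus\{e,e'\}}\to\cG_F$ agree.

\noindent (b) Each $\mu_e$ is an isomorphism outside $\Delta_e$.

\noindent (c) For every $F$, the sheaves $\cG_{F'}$ with $F'\subset F$, and the morphisms relating them, are pulled back from $B/\Delta_{F\cup K}$.

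\noindent We call $F$ \emph{relevant} if $\cG_{F'}\ne0$ for some $F'\subset F$.
\end{definition}

The basic example has $K=\emptyset$ and $\cG_F=\cJ_F$, with $\mu_e$ given by multiplication.

\begin{proposition}\label{devissage}
For every $E$-system along $\Delta_K$ we have
$$\cG_E\in\langle\!\langle\ \OO_{\Delta_{F\cup K}}\lot\cD_{E\smallsetminus F}~|~F\subset E \text{ relevant}\ \rangle\!\rangle.$$
\end{proposition}
\begin{proof}
We use induction on $|E|$, and we may assume that $E$ is relevant. Fix a finite locally free resolution $P\to\cI_0$. For $T\subset E$ put $P_T=\bigotimes_{e\in T}\delta_e^*P$; this complex represents $\cD_T$. By (a), the augmentations $\delta_e^*P\to\cI_e$ followed by the maps $\mu_e$ arrange the complexes
$$\cG_{E\smallsetminus T}\otimes P_T\qquad(T\subset E)$$
into a commutative cube with final vertex $\cG_E$. Let $C$ be its total complex, in which the vertex $T$ is shifted by $[\,|T|\,]$.

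The complex $C$ lies in degrees $\le0$, and by (c) it is pulled back from $B/\Delta_{E\cup K}$. Outside $\Delta_e$, all the arrows of the cube in the direction of $e$ are quasi-isomorphisms by (b), so $C$ is exact there. Thus $C$ is supported on $\Delta_{E\cup K}$, and Lemma \ref{origin} gives $C\in\langle\!\langle\OO_{\Delta_{E\cup K}}\rangle\!\rangle$.

Now $\cG_E$ is a subcomplex of $C$, so there is an exact triangle
$$(C/\cG_E)[-1]\longrightarrow\cG_E\longrightarrow C.$$
The first term is an iterated extension of the objects $\cG_{E\smallsetminus T}\lot\cD_T[\,|T|-1]$ with $T\neq\emptyset$. All these shifts are non-negative. We conclude by applying the inductive hypothesis to each $\cG_{E\smallsetminus T}$.
\end{proof}

Together with Corollary \ref{laplace}, this already gives a statement about arbitrary unions of diagonals.

\begin{corollary}
Let $E$ be a non-empty set of edges, and let $c$ be the largest eigenvalue of $Q_E$. If $\beta(L)<1/c$, then $H^j(B,\cJ_E\otimes\LL)=0$ for all $j>0$.
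\end{corollary}

\noindent
{\bf The graphs arising from secant varieties.}
Fix $k\ge1$ and $a\ge0$. We now take as vertices the coordinates $x_1,\dots,x_k,z_1,\dots,z_a$ of $B=X^k\times X^a$. Let $K$ be the set of all edges $\{x_i,x_l\}$, let $E'$ be the set of all edges $\{x_i,z_t\}$, and put $E=K\cup E'$. The largest eigenvalue of $Q_E$ grows with $a$, whereas we need a hypothesis on $L$ which is independent of $a$. We obtain one by giving up vanishing in low degrees.

\begin{proposition}\label{vanishing}
Let $p\ge0$ and assume that $\beta(L)<1/(2k+p)$. Let $F,G\subset E$, and suppose that at most $b$ of the vertices $z_t$ lie on edges of $G$. Then
$$H^j(B,\OO_{\Delta_F}\lot\cD_G\otimes\LL)=0 \text{ for all } j\ge\max\{1,b-p\}.$$
\end{proposition}

The numerical part of the argument is the following inequality.

\begin{lemma}\label{numerical}
Let $\lambda_1,\dots,\lambda_k$ be positive integers. For $i<l$, let $m_{il}$ be integers with
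\begin{equation}\label{weights}
m_{il}\le 2\min\{\lambda_i,\lambda_l\}, \text{ the inequality being strict if } \lambda_i=\lambda_l.
\end{equation}
Then for all $u\in\RR^k$ and $w\in\RR^n$ with $n\le p+1$,
$$\sum_{i<l}m_{il}(u_i-u_l)^2+\sum_{i,t}(u_i-w_t)^2\le(2k+p)\Bigl(\sum_i\lambda_iu_i^2+\sum_tw_t^2\Bigr).$$
\end{lemma}
\begin{proof}
For a list $y$ of $r$ real numbers, put $Q(y)=\sum_{i<l}(y_i-y_l)^2$, so that $Q(y)\le r\|y\|^2$. For $c\ge1$ let $u^{(c)}$ be the list of those $u_i$ with $\lambda_i\ge c$, and let $h=\min\lambda_i$. Then $u^{(h)}=u$, while $u^{(h+1)}$ has at most $k-1$ entries. We have
$$\sum_{i<l}m_{il}(u_i-u_l)^2\le Q(u^{(h)},u^{(h+1)})+2\sum_{c\ne h,h+1}Q(u^{(c)}).$$
Indeed, the coefficient of $(u_i-u_l)^2$ on the right is $2h-1$ if $\lambda_i=\lambda_l=h$, and it is $2\min\{\lambda_i,\lambda_l\}$ otherwise. Next,
$$Q(u^{(h)},u^{(h+1)})+\sum_{i,t}(u_i-w_t)^2\le Q(u^{(h)},u^{(h+1)},w),$$
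and the last list has at most $k+(k-1)+(p+1)=2k+p$ entries. Finally, $2Q(u^{(c)})\le2k\|u^{(c)}\|^2$. The result follows, because $\sum_c\|u^{(c)}\|^2=\sum_i\lambda_iu_i^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanishing}]
We may assume that the $z$-vertices on edges of $G$ are exactly $z_1,\dots,z_b$. Put $s=\max\{0,b-p-1\}$; we must prove vanishing for $j>s$.

For any list of edges $e_1,\dots,e_r$, the sequences $0\to\cI_{e_i}\to\OO_B\to\OO_{\Delta_{e_i}}\to0$ show that $\cD_{\{e_1,\dots,e_r\}}$ is an iterated extension of the objects
\begin{equation}\label{star}
\OO_B\qquad\text{and}\qquad \cD_{\{e_1,\dots,e_{i-1}\}}\lot\OO_{\Delta_{e_i}}[-1]\quad(1\le i\le r).
\end{equation}
We apply this to the edges of $G$ at $z_1$, then in each resulting piece to the edges at $z_2$, and so on up to $z_s$. The order of the edges is allowed to depend on the piece, and we choose it as follows.

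Each $x_i$ carries a weight $\lambda_i$, initially $1$. At step $t$, order the $x_i$ by non-increasing weight, breaking ties arbitrarily, and list the edges at $z_t$ accordingly. In the first piece of (\ref{star}), all the edges at $z_t$ are discarded. In each of the others, one edge $\{x_l,z_t\}$ is \emph{contracted}, the edges preceding it are \emph{retained}, and the later ones are discarded. In this case we increase $\lambda_l$ by $1$.

After $s$ steps, $\cD_G$ is expressed as an iterated extension of objects
$$\underline{\bigotimes}_{\,e\in F'}\OO_{\Delta_e}\lot\cD_{G'}[-|F'|\,],\qquad |F'|\le s.$$
Here $F'$ is the set of contracted edges, and $G'$ consists of the retained edges and of those never processed. By Lemma \ref{origin}, the derived product of $\OO_{\Delta_F}$ with the $\OO_{\Delta_e}$, $e\in F'$, lies in $\langle\!\langle\OO_{\Delta_{F\cup F'}}\rangle\!\rangle$. Since $W_{F\cup F'}\subset W_{F'}$, Corollary \ref{laplace} reduces us to proving that
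\begin{equation}\label{goal}
Q_{G'}\le(2k+p)\|\cdot\|^2 \text{ on } W_{F'}.
\end{equation}

Identify the two ends of each contracted edge, and let $m_{il}$ be the number of edges which then join $x_i$ to $x_l$, among those in $G\cap K$ and those retained. We claim that (\ref{weights}) holds after every step. At the start, $\lambda_i=1$ and $m_{il}\le1$. Suppose that a step increases $\lambda_l$ from $h$ to $h+1$, and let $i\ne l$. If $x_i$ does not precede $x_l$, then $m_{il}$ does not change, and $\lambda_i\le h$, so (\ref{weights}) persists. If $x_i$ precedes $x_l$, then $\lambda_i\ge h$, and $m_{il}$ grows by at most $1$. Its new value is at most $2h$ when $\lambda_i=h$, and at most $2h+1$ when $\lambda_i>h$. In both cases (\ref{weights}) holds for the new weights.

Given a vector in $W_{F'}$, let $u_i$ be its coordinates at the $x_i$, and let $w$ be the list of its coordinates at $z_{s+1},\dots,z_b$, which has at most $p+1$ entries. The squared norm of the vector is at least $\sum\lambda_iu_i^2+\|w\|^2$, and the value of $Q_{G'}$ on it is at most the left hand side in Lemma \ref{numerical}. This proves (\ref{goal}).
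\end{proof}

\section{Koszul cohomology of secant varieties}

\noindent
{\bf Secant ideals.}
Assume that $L$ is very ample, and put $V=H^0(X,L)$ and $S=\Sym V$. Let $\Sigma_k=\Sigma_k(X,L)\subset\PP(V)$ be the closure of the union of the spans of $k$ points of $X$. Let $I_k\subset S$ be its ideal, and put $I_0=S_{>0}$. For a graded $S$-module $M$ we abbreviate $\Tor^S_i(M,\CC)$ to $\Tor_i(M)$.

Let $\pi:X^d\to X^{(d)}$ be the quotient by the symmetric group $\fS_d$, for $d\ge1$. The bundle $\LL$ descends to an ample line bundle $L^{(d)}$. Polarization identifies $S_d$ with $H^0(L^{(d)})$, and the product in $S$ becomes the exterior product of sections followed by averaging. Let $\cA_k^d\subset\OO_{X^{(d)}}$ be the ideal of the reduced locus of cycles supported on at most $k$ points. Expanding a form at a linear combination of $k$ vectors in the cone over $X$, one finds
$$(I_k)_d=H^0(X^{(d)},\cA^d_k\otimes L^{(d)}).$$
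In particular $(I_k)_d=0$ for $d\le k$.

\begin{definition}
The variety $\Sigma_k$ \emph{satisfies $N_{k+1,p}$} if it is projectively normal, i.e. $S/I_k$ is a normal ring, and if $\Tor_i(S/I_k)_r=0$ for all $i\le p$ and $r>i+k$.
\end{definition}

We will use the following asymptotic result, only for abelian varieties. The case $k=1$ is due to Green \cite{green}.

\begin{theorem}[\cite{clps}]\label{asymptotic}
Let $L$ be an ample line bundle on a smooth complex projective variety $Y$, and fix $k\ge1$ and $p\ge0$. For all $m\gg0$:

\noindent (a) If $\dim Y\le2$ or $k\le3$, then $\Sigma_k(Y,L^m)$ is projectively normal.

\noindent (b) If $\dim Y\le2$ or $k\le2$, then $\Sigma_k(Y,L^m)$ satisfies $N_{k+1,p}$.
\end{theorem}

\emph{For the rest of this section we assume that $g\le2$ or $k\le3$.} By (b), the ideal $I_{k-1}$ is then generated in degree $k$ for all large powers of $L$.

\noindent
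{\bf A complex which does not depend on $L$.}
We return to $B=X^k\times X^a$ and to the edge sets $K$, $E'$, $E$ of \S3. For $T\subset\{1,\dots,a\}$, consider the reduced subscheme
$$Z_T=\{(x,z)\in B~|~z_t\in\{x_1,\dots,x_k\} \text{ for all } t\in T\}.$$
These are the polygraphs of Haiman \cite{haiman}, with $X$ in place of the plane. Let $\varepsilon_1,\dots,\varepsilon_a$ be the standard basis of $\CC^a$, and let $\varepsilon_{T^c}$ be the wedge product of the $\varepsilon_t$ with $t\notin T$. We define a complex $\cC=\cC_{k,a}$, in degrees $0,\dots,a$, by
$$\cC^q=\bigoplus_{|T|=q}(\cJ_K\cdot\OO_{Z_T})\otimes\varepsilon_{T^c}.$$
Its differential is the sum over $t\notin T$ of restriction to $Z_{T\cup\{t\}}$, tensored with contraction by $\varepsilon_t^*$. The complex is equivariant for $\fG=\fS_k\times\fS_a$. We denote its cohomology sheaves by $\cH^q=\cH^q_{k,a}$, and their invariant direct images on $B/\fG$ by $\overline{\cH}{}^q_{k,a}$. From the definition,
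\begin{equation}\label{ends}
\cH^0_{k,a}=\cJ_E,\qquad\text{and}\qquad \cH^a_{k,a}=0 \text{ if } a\ge1.
\end{equation}

For $q\ge0$, let $Z\subset X^k\times X^q$ be the polygraph with $T=\{1,\dots,q\}$, and put
$$N^h_q=H^h(X^k\times X^q,(\cJ_K\cdot\OO_Z)\otimes\LL)^{\fS_k\times\fS_q}.$$
Exterior product, followed by restriction and averaging, makes $N=\bigoplus_qN^0_q$ a graded $S$-module, whose part of degree $0$ is $N_0=(I_{k-1})_k$. Since $L$ has no higher cohomology, the K\"unneth formula gives
\begin{equation}\label{kunneth}
H^h(B,\cC^q\otimes\LL)^{\fG}=N^h_q\otimes\textstyle\bigwedge^{a-q}V.
\end{equation}
For $h=0$ the differentials are, up to non-zero constants, those of the Koszul complex of $N$. Thus the $q$-th cohomology of the complex $H^0(B,\cC\otimes\LL)^\fG$ is $\Tor_{a-q}(N)_a$.

\begin{lemma}\label{identification}
Let $d=k+q$. There is an isomorphism
$$N_q\cong H^0(X^{(d)},\cA^d_{k-1}/\cA^d_k\otimes L^{(d)})$$
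under which the multiplication $N_0\otimes S_q\to N_q$ becomes the composition
$$(I_{k-1})_k\otimes S_q\longrightarrow(I_{k-1}/I_k)_d\hookrightarrow H^0(\cA^d_{k-1}/\cA^d_k\otimes L^{(d)}).$$
\end{lemma}
\begin{proof}
Let $f$ be a local section of $(\pi_*\cJ_K)^{\fS_k\times\fS_q}$, and let $s(f)$ be its average over $\fS_d$. At a cycle supported on fewer than $k$ points, every term of the average vanishes. At a cycle $\sum\lambda_iy_i$ with exactly $k$ distinct points, $s(f)$ is a positive multiple of $f(y_1,\dots,y_k;z)$, where $z$ contains each $y_i$ exactly $\lambda_i-1$ times. It follows that $s$ takes values in $\cA^d_{k-1}$, and that $s(f)\in\cA^d_k$ if and only if $f$ vanishes on $Z$. Hence $s$ induces an injection
$$\bigl(\pi_*(\cJ_K\cdot\OO_Z)\bigr)^{\fS_k\times\fS_q}\longrightarrow\cA^d_{k-1}/\cA^d_k.$$
After twisting by $L^{(d)}$, the map induced by $s$ on global sections is the multiplication $(I_{k-1})_k\otimes S_q\to(I_{k-1})_d$. This is onto for all large powers of $L$, so $s$ maps onto the sheaf $\cA_{k-1}^d$. The injection above is therefore an isomorphism.
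\end{proof}

Consequently, if $N$ is generated by $N_0$ up to some degree, then up to that degree it is isomorphic to $(I_{k-1}/I_k)(k)$ as an $S$-module.

\begin{lemma}\label{local}
Let $1\le q\le a$.

\noindent (a) If $\Sigma_k(X,L^m)$ satisfies $N_{k+1,a-q}$ for all $m\gg0$, then $\overline{\cH}{}^q_{k,a}=0$. In particular this sheaf always vanishes if $g\le2$ or $k\le2$.

\noindent (b) If $k=3$, then $\overline{\cH}{}^q_{k,a}$ is supported on the image of $\Delta_K=\{x_1=x_2=x_3\}$.
\end{lemma}
\begin{proof}
(a) Replace $L$ by a large power, and put $i=a-q$. By Serre's theorems, $N$ is generated by $N_0$ up to degree $a$, and
$$H^0(B,\cH^q\otimes\LL)^\fG=\Tor_i(N)_a=\Tor_i(I_{k-1}/I_k)_{k+a}.$$
The last group sits in an exact sequence between $\Tor_i(I_{k-1})_{k+a}$ and $\Tor_{i-1}(I_k)_{k+a}$. As $a>i$, the first of these vanishes by Theorem \ref{asymptotic}(b) (or trivially, if $k=1$), and the second vanishes by hypothesis. So all large twists of $\overline{\cH}{}^q_{k,a}$ by an ample line bundle have no sections, and the sheaf is zero.

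(b) Let $y=(x,z)\notin\Delta_K$. We may assume that $x_3\notin\{x_1,x_2\}$. Let $U_2=\{t~|~z_t=x_3\}$, and let $U_1$ be its complement. Near $y$, the condition $z_t\in\{x_1,x_2,x_3\}$ means $z_t\in\{x_1,x_2\}$ for $t\in U_1$, and $z_t=x_3$ for $t\in U_2$. Moreover, there $\cJ_K$ is the ideal of $\{x_1=x_2\}$. Hence on a neighborhood of $y$ which is invariant under $\fG'=(\fS_2\times\fS_{U_1})\times\fS_{U_2}$, we have equivariantly
$$\cC_{3,a}\cong\cC_{2,|U_1|}\boxtimes\cC_{1,|U_2|}.$$
By (a) and the K\"unneth formula, the $\fG'$-invariant direct image of the right hand side is exact in positive degrees. Since $\fG'$ contains the stabilizer of $y$, the map $B/\fG'\to B/\fG$ is \'etale at the image of $y$, and there it pulls back the $\fG$-invariant direct image of $\cC$ to the $\fG'$-invariant one. This proves the claim.
\end{proof}

\noindent
{\bf From large powers to effective bounds.}
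We can now apply the results of \S3 to the sheaves $\cH^q$.

\begin{proposition}\label{amplitude}
If $\beta(L)<1/(2k+p)$, then for all $a$ and $q$,
$$H^j(B,\cH^q_{k,a}\otimes\LL)^\fG=0 \text{ for } j\ge\max\{1,a-q-p\}.$$
\end{proposition}
\begin{proof}
For $q=0$ we have $\cH^0=\cJ_E$, and it suffices to apply Proposition \ref{devissage} to the system $(\cJ_F)$, followed by Proposition \ref{vanishing}. Let $q\ge1$. By Lemma \ref{local}(a) we may assume that $k=3$. By Lemma \ref{local}(b) we may then replace $\cH^q$ by its subsheaf of sections supported on $\Delta_K$, which has the same invariant direct image. We place this subsheaf in a system.

For $F\subset E'$, let $Z_T(F)$ be the reduced locus where, for each $t\in T$, one has $z_t=x_i$ for some edge $\{x_i,z_t\}\in F$. Let $\cC(F)$ be the complex defined like $\cC$, with $Z_T(F)$ in place of $Z_T$, so that $\cC(E')=\cC$. For $e\in F$ we have
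$$Z_T(F\smallsetminus e)\subset Z_T(F)\subset Z_T(F\smallsetminus e)\cup\Delta_e.$$
Therefore multiplication of functions gives a well-defined morphism of complexes $\cI_e\otimes\cC(F\smallsetminus e)\to\cC(F)$, which is an isomorphism outside $\Delta_e$. Let $\cG_F$ be the subsheaf of sections supported on $\Delta_K$ in the $q$-th cohomology sheaf of $\cC(F)$. With the induced maps, these form an $E'$-system along $\Delta_K$. Condition (c) of Definition \ref{system} holds because all the constructions commute with pull-back by the smooth map $B\to B/\Delta_{F\cup K}$.

If fewer than $q$ of the $z_t$ lie on edges of $F$, then $\cC^q(F')=0$ for all $F'\subset F$, and $F$ is not relevant. Suppose then that $F$ is relevant, and write $E'\smallsetminus F=G_1\sqcup G$, where $G_1$ consists of the edges at those $z_t$ which lie on an edge of $F$. The maps $\delta_e$ with $e\in G_1$ vanish on $\Delta_{F\cup K}$, so by Lemma \ref{origin}
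$$\OO_{\Delta_{F\cup K}}\lot\cD_{E'\smallsetminus F}\in\langle\!\langle\OO_{\Delta_{F\cup K}}\lot\cD_G\rangle\!\rangle.$$
At most $a-q$ of the $z_t$ lie on edges of $G$. Propositions \ref{devissage} and \ref{vanishing} now give the required vanishing for $\cG_{E'}$.
\end{proof}

\begin{theorem}\label{transfer}
Assume that $g\le2$ or $k\le3$, and that $\beta(L)<1/(2k+p)$. Then:

\noindent (1) The map $(I_{k-1})_d\to H^0(\cA^d_{k-1}/\cA^d_k\otimes L^{(d)})$ is surjective for all $d\ge1$.

\noindent (2) For $0\le i\le p$ and all $q\ge0$,
$$\Tor_i(I_{k-1}/I_k)_{k+i+q}\cong H^0(X^k\times X^{i+q},\cH^q_{k,i+q}\otimes\LL)^\fG.$$
\end{theorem}
\begin{proof}
Fix $a$, and consider the invariant hypercohomology $\mathbb H^n=H^n(B,\cC\otimes\LL)^\fG$. In the spectral sequence $H^j(\cH^q\otimes\LL)^\fG\Rightarrow\mathbb H^{j+q}$, Proposition \ref{amplitude} kills all the terms with $j\ge1$ and $j+q\ge a-p$. Hence
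\begin{equation}\label{hyper}
\mathbb H^n\cong H^0(B,\cH^n\otimes\LL)^\fG \text{ for } n\ge a-p.
\end{equation}
In particular $\mathbb H^n=0$ for $n>a$.

The other spectral sequence has the terms (\ref{kunneth}) on its first page. We show by induction on $a$ that $N^h_a=0$ for $h>0$. If this is known for smaller values of $a$, then the term $E_1^{a,h}=N^h_a$ with $h>0$ is neither the source nor the target of a non-zero differential. It is thus a subquotient of $\mathbb H^{a+h}=0$.

The first page is therefore concentrated in the row $h=0$, and $\mathbb H^q=\Tor_{a-q}(N)_a$. By (\ref{ends}) and (\ref{hyper}), $\Tor_0(N)_a=0$ for all $a\ge1$, so $N$ is generated by $N_0$. Lemma \ref{identification} now gives (1) for $d\ge k$, the case $d<k$ being trivial, as well as an isomorphism $N\cong(I_{k-1}/I_k)(k)$. Part (2) is then (\ref{hyper}) with $a=i+q$ and $n=q$.
\end{proof}

\section{Projective normality and syzygies}

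We come to the main result. For $k=1$ it is the theorem of Pareschi \cite{pareschi} and Caucci \cite{caucci}, and for $g=1$ its bound is that of \cite{enp}.

\begin{theorem}\label{main}
Let $L$ be an ample line bundle on a complex abelian variety $X$ of dimension $g$. Let $k\ge1$ and $p\ge0$ be integers such that
$$\beta(L)<\frac{1}{2k+p}.$$

\noindent (1) If $g\le2$ or $k\le3$, then $\Sigma_k(X,L)$ is projectively normal.

\noindent (2) If $g\le2$ or $k\le2$, then $\Sigma_k(X,L)$ satisfies $N_{k+1,p}$.

\noindent (3) If $k=3$ and $\Sigma_3(X,L^m)$ satisfies $N_{4,p}$ for all $m\gg0$, then so does $\Sigma_3(X,L)$.

\noindent The hypothesis holds in particular for the $m$-th power of any ample line bundle, as soon as $m\ge2k+p+1$.
\end{theorem}

For the normality statement we use the Hilbert scheme $X^{[k]}$, which is smooth and irreducible if $g\le2$ or $k\le3$. Let $\cE_L$ be the tautological bundle on it, with fiber $H^0(\zeta,L|_\zeta)$ at $\zeta$.

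\begin{lemma}\label{hilbert}
Assume that $g\le2$ or $k\le3$. For every $d\ge1$ there is an isomorphism, compatible with the natural maps from $S_d$,
$$H^0(X^{[k]},\Sym^d\cE_L)\cong H^0(X^{(d)},\OO_{X^{(d)}}/\cA^d_k\otimes L^{(d)}).$$
\end{lemma}
\begin{proof}
Let $Y$ be the $d$-fold fiber product of the universal subscheme over $X^{[k]}$, and let $\varphi:Y\to X^d$ be the natural map. The sheaf $\mathcal R=(\pi_*\varphi_*\OO_Y)^{\fS_d}$ does not depend on $L$, and
$$H^0(\mathcal R\otimes L^{(d)})=H^0(X^{[k]},\cE_L^{\otimes d})^{\fS_d}=H^0(X^{[k]},\Sym^d\cE_L).$$
The scheme $Y$ is finite, flat and generically \'etale over $X^{[k]}$, hence reduced. Its image consists of the $d$-tuples with at most $k$ distinct entries. So the kernel of $\OO_{X^{(d)}}\to\mathcal R$ is $\cA^d_k$, and it remains to see that this map is surjective.

For this we may replace $L$ by a large power. Then $L$ separates all subschemes of length $2k$, so the tautological map $\PP(\cE_L)\to\Sigma_k$ is a birational morphism. Moreover $\Sigma_k$ is projectively normal by Theorem \ref{asymptotic}(a). Hence $S_d\to H^0(\Sym^d\cE_L)$ is onto. As $\mathcal R\otimes L^{(d)}$ is globally generated, the surjectivity follows.
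\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Note that $L$ is very ample, and that in each of the three cases Theorem \ref{transfer} applies with any $j\in\{1,\dots,k\}$ in place of $k$.

(1) The sheaf $\OO_{X^{(d)}}/\cA^d_k$ has a filtration with quotients $\cA^d_{j-1}/\cA^d_j$, for $1\le j\le k$. Using Theorem \ref{transfer}(1) for $j=1,\dots,k$ in turn, we can lift any section of $\OO_{X^{(d)}}/\cA^d_k\otimes L^{(d)}$ to $S_d$. Lemma \ref{hilbert} then gives an isomorphism of rings
$$S/I_k\cong\bigoplus_{d\ge0}H^0\bigl(\PP(\cE_L),\OO(d)\bigr).$$
This is the section ring of a line bundle on a smooth projective variety, so it is normal.

(2) and (3). Let $j\le k$, $i\le p$ and $q\ge1$. Under either hypothesis, Lemma \ref{local}(a) gives $\overline{\cH}{}^q_{j,i+q}=0$. By Theorem \ref{transfer}(2), it follows that
$$\Tor_i(I_{j-1}/I_j)_r=0 \text{ for } i\le p \text{ and } r>i+j.$$
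The module $S/I_k$ has a filtration whose quotients are $S/I_0=\CC$ and the modules $I_{j-1}/I_j$ with $j\le k$. Hence $\Tor_i(S/I_k)_r=0$ for $i\le p$ and $r>i+k$. Together with (1), this is $N_{k+1,p}$.

The last assertion holds because the threshold of an $m$-th power is at most $1/m$.
\end{proof}

\noindent
{\bf Examples.}

\begin{example}[Sharpness in every dimension]
Let $p\ge1$ and $m=2k+p$. For an elliptic normal curve $C$ of degree $m$, the variety $\Sigma_k$ is arithmetically Gorenstein of codimension $p$, and the last module of its minimal resolution is generated in degree $m$ (cf. \cite{bh}). Since $m>k+p$, property $N_{k+1,p}$ fails.

Now let $X=C\times X'$ and $L=(L_1\boxtimes L_2)^m$, where $\deg L_1=1$ and $L_2$ is ample on an arbitrary abelian variety $X'$. Then $V=V_1\otimes V_2$, with $V_i=H^0(L_i^m)$. Choose $y\in X'$ and $s\in V_2$ with $s(y)\ne0$. Multiplication by $s$ and evaluation at $y$ give linear maps $V_1\to V\to V_1$ whose composition, suitably normalized, is the identity. Their transposes carry the affine cones over $X$ and $C$ into each other, and so they do the same for the cones over the secant varieties. The Koszul complex of $\Sigma_k(C)$ is therefore a direct summand of that of $\Sigma_k(X)$, and $N_{k+1,p}$ fails for $X$ as well. Thus in Theorem \ref{main}(2) the exponent $2k+p+1$ cannot be lowered, and the inequality on $\beta(L)$ has to be strict.
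\end{example}

\begin{example}[Primitive polarizations]
Ito \cite{ito} has shown that a general polarized abelian variety $(X,L)$ of dimension $g$ and type $(1,\dots,1,d)$ has $\beta(L)<1/n$ whenever $d\ge1+n+\dots+n^g$. So for a general abelian surface of type $(1,d)$, the variety $\Sigma_k$ satisfies $N_{k+1,p}$ as soon as
$$d\ge(2k+p)^2+(2k+p)+1.$$
\end{example}

Proposition \ref{vanishing} holds for all $g$ and $k$. The restrictions in Theorem \ref{main} come only from what is known for large powers of $L$, and from the higher cohomology sheaves of $\cC$. This suggests the following.

\begin{question}
Let $g$ and $k$ be arbitrary, and suppose that $\Sigma_k(X,L^m)$ satisfies $N_{k+1,p}$ for $m\gg0$. Does it satisfy $N_{k+1,p}$ for all $m\ge2k+p+1$?
\end{question}

\begin{thebibliography}{CLPS}

\bibitem[BH]{bh} H.-C. Graf v. Bothmer and K. Hulek, \emph{Geometric syzygies of elliptic normal curves and their secant varieties}, Manuscripta Math. \textbf{113} (2004).

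\bibitem[Ca]{caucci} F. Caucci, \emph{The basepoint-freeness threshold and syzygies of abelian varieties}, Algebra Number Theory \textbf{14} (2020).

\bibitem[CLPS]{clps} D. Choi, J. Lacini, J. Park and J. Sheridan, \emph{Singularities and syzygies of secant varieties of smooth projective varieties}, arXiv:2502.19703.

\bibitem[CP]{cp} D. Choi and J. Park, \emph{Effective results on projective normality of the first and second secant varieties}, arXiv:2606.30002.

\bibitem[CS]{cs} C.-C. Chou and L. Song, \emph{Singularities of secant varieties}, Int. Math. Res. Not. (2018), no. 9.

\bibitem[DS]{ds} H. Derksen and J. Sidman, \emph{Castelnuovo-Mumford regularity by approximation}, Adv. Math. \textbf{188} (2004).

\bibitem[ENP]{enp} L. Ein, W. Niu and J. Park, \emph{Singularities and syzygies of secant varieties of nonsingular projective curves}, Invent. Math. \textbf{222} (2020).

\bibitem[Gr]{green} M. Green, \emph{Koszul cohomology and the geometry of projective varieties II}, J. Differential Geom. \textbf{20} (1984).

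\bibitem[Ha]{haiman} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[It]{ito} A. Ito, \emph{Higher syzygies on general polarized abelian varieties of type $(1,\dots,1,d)$}, Math. Nachr. \textbf{296} (2023).

\bibitem[JP]{jp} Z. Jiang and G. Pareschi, \emph{Cohomological rank functions on abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020).

\bibitem[La]{lacini} J. Lacini, \emph{Effective syzygies of secant varieties}, arXiv:2610.10880.

\bibitem[LPP]{lpp} R. Lazarsfeld, G. Pareschi and M. Popa, \emph{Local positivity, multiplier ideals, and syzygies of abelian varieties}, Algebra Number Theory \textbf{5} (2011).

\bibitem[Mu]{mukai} S. Mukai, \emph{Duality between $D(X)$ and $D(\widehat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981).

\bibitem[Pa]{pareschi} G. Pareschi, \emph{Syzygies of abelian varieties}, J. Amer. Math. Soc. \textbf{13} (2000).

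\bibitem[PP]{pp} G. Pareschi and M. Popa, \emph{Regularity on abelian varieties III: relationship with Generic Vanishing and applications}, in Grassmannians, Moduli Spaces and Vector Bundles, Clay Math. Proc. \textbf{14}, Amer. Math. Soc., 2011.

\bibitem[SV]{sv} J. Sidman and P. Vermeire, \emph{Syzygies of the secant variety of a curve}, Algebra Number Theory \textbf{3} (2009).

\bibitem[Ul]{ullery} B. Ullery, \emph{On the normality of secant varieties}, Adv. Math. \textbf{288} (2016).

\end{thebibliography}

\end{document}
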